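# Constructions of Immersions with Optimal Normal Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $m$-torus immersed in a Euclidean unit ball has normal curvature at least $\sqrt{3m/(m+2)}$ (Petrunin). Gromov conjectured that every closed $m$-manifold can be immersed with no larger curvature in the unit sphere of dimension $100m^2$. We settle this conjecture. For every $\varepsilon>0$, every closed $m$-manifold embeds in the unit sphere of $R^{26m^2}$ with curvature below $\sqrt{3m/(m+2)}+\varepsilon$. The $\varepsilon$ can be omitted for the torus, but not in general. We also show that, for every closed Riemannian $m$-manifold, the infimum of the curvatures of isometric embeddings in a ball of radius $r$ in $R^{33m^2}$ is asymptotic to $r^{-1}\sqrt{3m/(m+2)}$ as $r\to0$. Here the order $m^2$ of the dimension is best possible. The frequencies in our constructions come from Sidon-type sets, through the method that Bajnok used for spherical 3-designs.

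## 1. Introduction

How gently can a closed manifold be bent so that it fits inside the unit ball? For a sphere the answer is the round one. For other manifolds it depends on the topology and on the dimension of the ball.

Throughout, $M$ is a closed smooth manifold of dimension $m\ge2$. The *curvature* of an immersion $f:M\to R^N$ with second fundamental form $\mathrm{II}$ is

$$\kappa(f)=\max_{|v|=1}|\mathrm{II}(v,v)|,$$

where $v$ runs over the unit tangent vectors of the induced metric. We write

$$K_m=\frac{3m}{m+2}.$$

The problem of minimizing $\kappa$ was posed by Gromov [8], [10]. For recent work on it see [4], [5], and [21].

The case of the torus is well understood when $N$ is large. Gromov used spherical 4-designs to find $m$-tori in the unit sphere with curvature $\sqrt{K_m}$, and Petrunin [20] proved that no $m$-torus in a unit ball does better. Gromov's bound on $N$ is of order $m^2$ if an arbitrarily small error is allowed, and is enormous if it is not [10, 2.A].

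For a general manifold, two results appear in [8, Section 1.1]. First, one can immerse $M$ in $R^{2m-1}$ and wrap this space around an optimal torus. This works for $N\ge100m^2$, but it gives $K_{2m-1}$ in place of $K_m$. Second, the value $\sqrt{K_m}$ can be approached if $N$ is allowed to grow with $M$ and with the accuracy. Gromov conjectured that the better constant and the better dimension can be had together.

**Conjecture** (Gromov [8, 1.1.E]). *If $N\ge100m^2$, then every $m$-manifold admits an immersion in the unit sphere $S^N$ whose curvature, measured in the sphere, is at most $\sqrt{K_m-1}$.*

For submanifolds of the unit sphere, this bound is equivalent to $\kappa\le\sqrt{K_m}$.

We prove that the conjecture is true for the infimum of the curvatures, which is the invariant studied in [8]. The bound is attained by tori, and there are manifolds that cannot attain it in any sphere. (In [8], $K_m-1$ is also written as $(2m-1)/(m+2)$, which is slightly too large. With that value the conjecture holds exactly as stated.) Our constructions are listed below, together with the dimension $N$ that they need.

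| manifold | target in $R^N$ | curvature | $N$ |
|---|---|---|---|
| the torus $T^m$ | unit sphere | $\sqrt{K_m}$ | $20m^2$ |
| any $M$ | unit sphere | $<\sqrt{K_m}+\varepsilon$ | $26m^2$ |
| any $(M,g)$, isometrically | ball of small radius $r$ | $<(\sqrt{K_m}+\varepsilon)/r$ | $33m^2$ |

In the first and third rows, the constant and the order of $N$ are both optimal. The third row sharpens Gromov's isometric immersions with controlled curvature [9].

Our starting point is an idea of Bajnok [2]. He tabulates sines and cosines whose frequencies form a *Sidon-type set*, that is, a set with no short non-trivial additive relation. All low moments of the columns of this table can then be read off. For fourth moments we obtain $O(m^2)$ vectors, which we project to each tangent space of $M$.

These projections are not differentials of functions, so they serve as frequencies only on small sets. Up to $m+1$ small sets must overlap somewhere. A single partition of unity would therefore multiply the number of coordinates by $m+1$, giving dimension of order $m^3$. We instead give each frequency its own partition, arranged as in the work of Kolmogorov [14] and Ostrand [19] so that at most $m$ frequencies need to change sets near any point. All these changes can then share $m(m+1)$ extra complex coordinates. The oscillating maps themselves are Nash's spirals [17].

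## 2. Curvature and Fourth Moments

We collect the formulas that we will need. For any regular curve $\gamma$ in $M$, the normal part of $(f\circ\gamma)''$ is $\mathrm{II}(\gamma',\gamma')$. Hence the normal curvature in the direction of $\gamma'$ is at most

$$|(f\circ\gamma)''|\,/\,|(f\circ\gamma)'|^2. \tag{1}$$

Let $H=\operatorname{tr}\mathrm{II}$, and let $Sc$ be the scalar curvature of the induced metric. If $\xi$ is a standard Gaussian tangent vector, then

$$E|\xi|^4=m(m+2),\qquad E|\mathrm{II}(\xi,\xi)|^2=|H|^2+2|\mathrm{II}|^2.$$

The Gauss equation gives $Sc=|H|^2-|\mathrm{II}|^2$. So, as in [20], at every point

$$m(m+2)\,\kappa(f)^2\ge3|H|^2-2\,Sc. \tag{2}$$

We also have $\frac12\Delta|f|^2=m+\langle H,f\rangle$. Thus $|H|\ge m$ everywhere if $f(M)$ lies on the unit sphere. If $f(M)$ lies in the ball of radius $r$ about the origin, then $|H|\ge m/r$ at a maximum point of $|f|$.

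**Lemma 2.1.** *Let $\eta_1,\dots,\eta_n$ be linear forms on an $m$-dimensional Euclidean space, and suppose that $\sum_jw_j\eta_j(v)^4=c|v|^4$ for all $v$. Then*

$$\sum_jw_j|\eta_j|^2\eta_j(v)^2=\frac{c(m+2)}3|v|^2\quad\text{and}\quad\sum_jw_j|\eta_j|^4=\frac{c\,m(m+2)}3.$$

*Proof.* Apply the Laplacian in $v$ twice, using $\Delta\eta(v)^4=12|\eta|^2\eta(v)^2$ and $\Delta|v|^4=4(m+2)|v|^2$. □

## 3. Sidon-Type Sets

Let $S=\{s_1,\dots,s_m\}$ be a subset of a finite abelian group $G$. Consider the sums

$$\pm s_i\pm s_j\pm s_k\pm s_l,$$

where the indices need not be distinct. We need only the four-term part of Bajnok's condition, namely that such a sum vanishes only for a trivial reason. We use two classical examples: the parabola of Erdős and Turán [7], and the check matrix of a binary BCH code.

**Lemma 3.1.**

(i) *Let $p\ge m$ be an odd prime, let $x_1,\dots,x_m\in Z_p$ be distinct, and put $s_i=(1,x_i,x_i^2)\in Z_3\times Z_p\times Z_p$. Then a four-term sum vanishes only if it has the form $s_i+s_j-s_k-s_l$, in some order, with $\{i,j\}=\{k,l\}$ as multisets.*

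(ii) *Let $q\ge m$ be a power of $2$, let $x_1,\dots,x_m\in F_q$ be distinct, and put $s_i=(x_i,x_i^3)\in F_q\times F_q$. Then $s_i+s_j+s_k+s_l=0$ only if the indices coincide in pairs.*

*Proof.* In (i), the first coordinate forces two signs of each kind. The other two coordinates then show that the pairs $x_i,x_j$ and $x_k,x_l$ have the same sum and the same product.

In (ii), if two indices agree, then so do the other two. If all four are distinct and $x_l=x_i+x_j+x_k$, then the sum of the four cubes is $(x_i+x_j)(x_j+x_k)(x_k+x_i)\neq0$. □

Following [2], we form the matrix with entries $\chi(s_i)$, with one column for each character $\chi$ of $G$. The average of $\chi(s)$ over all characters is $0$ unless $s=0$. Expanding a fourth power therefore gives, in case (i) and for $z\in C^m$,

$$\frac1{|G|}\sum_\chi\Big(\operatorname{Re}\sum_iz_i\chi(s_i)\Big)^4=\frac38\Big(2|z|^4-\sum_i|z_i|^4\Big). \tag{3}$$

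In case (ii) the entries are $\pm1$, and for $y\in R^m$ we get

$$\frac1{|G|}\sum_\chi\Big(\sum_iy_i\chi(s_i)\Big)^4=3|y|^4-2\sum_iy_i^4. \tag{4}$$

The last term in these formulas can be cancelled by vectors with small support. This device is well known; see [15], [16], [3], and [1].

**Construction 3.2.** *Let $p\ge m$ be an odd prime and $n=3p^2+3m$. There are vectors $u_1,\dots,u_n\in R^{2m}$ such that $\sum_j\langle u_j,y\rangle^4=3|y|^4$ for all $y\in R^{2m}$.*

*Proof.* Identify $R^{2m}$ with $C^m$. For every complex number $\zeta$ we have $\sum_{\omega^3=1}(\operatorname{Re}\omega\zeta)^4=\frac98|\zeta|^4$. Hence four times (3), added to

$$\frac43\sum_i\sum_{\omega^3=1}(\operatorname{Re}\omega z_i)^4,$$

equals $3|z|^4$. This is a sum of $3p^2+3m$ fourth powers of real linear forms. □

By Bertrand's postulate we may take $m<p\le2m-1$. We fix this choice, so that

$$n\le12m^2-9m+3. \tag{5}$$

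## 4. Regular Tori

We begin with the torus, where the frequencies can be constant. The following is Gromov's construction [8], with circles of unequal radii allowed.

**Construction 4.1.** *Let $v_1,\dots,v_k\in Q^m$ satisfy $|v_j|^2=m$, and let $w_1,\dots,w_k$ be positive numbers with sum $1$. Suppose that $\sum_jw_j\langle v_j,y\rangle^4$ is a multiple of $|y|^4$. Then*

$$f(x)=\big(\sqrt{w_j}\,e^{i\langle v_j,x\rangle}\big)_{j=1}^k$$

*defines an embedding of a flat $m$-torus in the unit sphere of $R^{2k}$, with $\kappa(f)=\sqrt{K_m}$.*

*Proof.* By Lemma 2.1 the multiple is $K_m$, and $\sum_jw_j\langle v_j,y\rangle^2=|y|^2$. So $f$ is locally isometric, and the image of each unit-speed line has acceleration of length $\sqrt{K_m}$. The $v_j$ are rational and span $R^m$, so they generate a lattice $L$. Finally, $f(x)=f(x')$ exactly when $x-x'\in2\pi L^*$. □

The difficulty is that the frequencies must be rational and of equal length. We arrange this next.

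**Proposition 4.2.** *The torus $T^m$ embeds in the unit sphere of $R^{20m^2}$ with curvature $\sqrt{K_m}$.*

*Proof.* Take $m\le q<2m$ in Lemma 3.1(ii). This gives at most $4m^2$ vectors with entries $\pm1$ that satisfy (4).

Now consider the sphere $|a|^2=m$ in $R^{\min\{m,4\}}\subset R^m$. It has a rational point: use Lagrange's four-square theorem if $m\ge4$, and $(1,\dots,1)$ otherwise. By stereographic projection, its rational points are dense. Choose one, $a$, so close to $(\sqrt m,0,\dots,0)$ that $\mu=\frac1m\sum_ia_i^4$ exceeds $K_m$. This is possible because $m>K_m$.

For a permutation $\pi$ of the coordinates, let $Q_\pi(y)$ be the average of $\langle v,y\rangle^4$ over the vectors $v$ obtained from $\pi a$ by changes of sign. Up to an overall sign, there are at most eight such vectors. The average of $Q_\pi$ over all $\pi$ is

$$Q(y)=\mu\sum_iy_i^4+3\nu\sum_{i\ne j}y_i^2y_j^2,\qquad\text{where }\ m\mu+m(m-1)\nu=m^2.$$

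Thus $Q=3\nu|y|^4+\beta\sum_iy_i^4$, where

$$\beta=\mu-3\nu=\frac{(m+2)\mu-3m}{m-1}>0.$$

Consequently, a convex combination of $Q$ and (4) is a multiple of $|y|^4$.

The forms $Q_\pi$ lie in the span of the monomials $y_i^2y_j^2$ with $i\le j$, which has dimension $m(m+1)/2$. They also lie in the affine hyperplane $\Delta^2Q_\pi=24m^2$. By Carathéodory's theorem, $Q$ is a convex combination of at most $m(m+1)/2$ of them. So Construction 4.1 applies with $k\le4m^2+4m(m+1)$, and then $2k\le20m^2$. □

## 5. Coverings

For other manifolds we need partitions of unity whose members can be placed in few coordinates. Fix a Riemannian metric $g$ on $M$. The first lemma is a case of Ostrand's theorem [19], and we include the short proof.

**Lemma 5.1.** *For every positive integer $n$ and every $\ell>0$ there are open sets $W_1,\dots,W_n\subset M$ with the following properties.*

(i) *Each $W_j$ is a finite union of disjoint open sets of diameter less than $\ell$, called its pieces.*

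(ii) *Each point of $M$ lies outside at most $m$ of the sets $W_j$.*

*Proof.* Triangulate $M$ so that the star of every vertex has diameter less than $\ell$. Let $t_v$ be the barycentric coordinate belonging to the vertex $v$. Choose distinct numbers $\theta_1,\dots,\theta_n$ in the open interval $(0,1/(m+1))$, and put

$$W_j=\{x\in M\mid t_v(x)\ne\theta_j\text{ for all }v\}.$$

At any point, at most $m+1$ of the $t_v$ are non-zero, and one of these is at least $1/(m+1)$. So at most $m$ of the values $\theta_j$ occur there, which proves (ii).

On $W_j$, the set $\{v\mid t_v(x)>\theta_j\}$ is non-empty and locally constant. We divide $W_j$ into pieces according to this set. Each piece lies in the star of a vertex, which proves (i). □

**Lemma 5.2.** *For every $n$ and $\ell>0$ there is a finite family of smooth functions $b_\alpha$ on $M$, each having a label $j(\alpha)\in\{1,\dots,n\}$ and one of $n+m(m+1)$ colors, such that*

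(i) *every $b_\alpha$ has support of diameter less than $\ell$;*

(ii) *different functions of the same color have disjoint supports; and*

(iii) *$\sum_{j(\alpha)=j}b_\alpha^2=1$ for every label $j$.*

*Proof.* Take $W_1,\dots,W_n$ from Lemma 5.1. Every point has a neighborhood that is contained in all but at most $m$ of these sets. Let $\ell'\le\ell$ be a Lebesgue number for the cover by these neighborhoods.

Apply Lemma 5.1 again, with $m+1$ and $\ell'$ in place of $n$ and $\ell$. We obtain sets $W'_1,\dots,W'_{m+1}$ that cover $M$. For each piece $V$ of one of them, the set

$$J(V)=\{j\mid V\not\subset W_j\}$$

has at most $m$ elements.

Fix a label $j$. The pieces of $W_j$, together with the pieces $V$ for which $j\in J(V)$, cover $M$. Choose smooth functions supported in the members of this cover, one for each member, with no common zero. Divide them by the square root of the sum of their squares, and give them the label $j$. This ensures (i) and (iii).

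A function that belongs to a piece of $W_j$ receives the color $j$. A function with label $j$ that belongs to a piece $V$ of $W'_i$ receives the color $(i,t)$, where $j$ is the $t$-th smallest element of $J(V)$. There are at most $n+(m+1)m$ colors. Two different functions of the same color belong to different pieces of the same $W_j$ or of the same $W_i'$, so (ii) holds. □

## 6. Other Manifolds

We now transfer Construction 3.2 to the tangent spaces of $(M,g)$. Projecting a design and renormalizing its vectors is a familiar operation; see, for example, [6].

Let $\iota:M\to R^{2m}$ be an embedding, which exists by Whitney's theorem. The bundle map

$$I=d\iota\circ(d\iota^*d\iota)^{-1/2}:TM\to R^{2m},$$

where the adjoint is taken with respect to $g$, is smooth and is isometric on each tangent space. With $u_1,\dots,u_n$ as in Construction 3.2, define the 1-forms $\eta_j(v)=\langle u_j,Iv\rangle$. Then $\sum_j\eta_j(v)^4=3|v|^4$. Put

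$$\rho_j=\frac{|\eta_j|^2}{\sqrt{m(m+2)}},\qquad A_j(v)=\frac{|\eta_j|^2\eta_j(v)^2}{m+2},\qquad B_j(v)=\frac{m\,\eta_j(v)^4}{m+2}.$$

All of these are smooth, including at the zeros of $\eta_j$. By Lemma 2.1,

$$\sum_j\rho_j^2=1,\qquad\sum_jA_j(v)=|v|^2,\qquad\sum_jB_j(v)=K_m|v|^4. \tag{6}$$

**Lemma 6.1.** *For every $\delta>0$ there is a finite family of pairs $(a_\alpha,\varphi_\alpha)$ of smooth real functions on $M$, each pair having one of $n+m(m+1)$ colors, with the following properties. Different $a_\alpha$ of the same color have disjoint supports, $\sum_\alpha a_\alpha^2=1$, and every unit tangent vector $v$ satisfies*

$$\Big|\sum_\alpha a_\alpha^2\,d\varphi_\alpha(v)^2-1\Big|\le\delta,\qquad\Big|\sum_\alpha a_\alpha^2\,d\varphi_\alpha(v)^4-K_m\Big|\le\delta. \tag{7}$$

*Proof.* Fix $x\in M$ and a label $j$. Choose a smooth function $\varphi$ on $M$ whose differential at $x$ is $\sqrt m\,\eta_j/|\eta_j|$ if $\eta_j\ne0$ there, and is $0$ otherwise. In both cases

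$$\rho_j^2\,d\varphi(v)^2=A_j(v)\quad\text{and}\quad\rho_j^2\,d\varphi(v)^4=B_j(v) \tag{8}$$

hold at $x$. On some neighborhood of $x$ they hold for unit vectors with an error of at most $\delta/n$.

By compactness there is an $\ell>0$ such that, for every $j$ and every set of diameter less than $\ell$, some $\varphi$ satisfies (8) on that set with this error. Take the functions $b_\alpha$ of Lemma 5.2 for this $\ell$. Let $\varphi_\alpha$ be such a function for the label $j(\alpha)$ and the support of $b_\alpha$, and put $a_\alpha=\rho_{j(\alpha)}b_\alpha$.

By Lemma 5.2(iii), the terms with label $j$ contribute $\rho_j^2$ to $\sum_\alpha a_\alpha^2$. They contribute $A_j(v)$ and $B_j(v)$ to the two sums in (7), with errors of at most $\delta/n$. Summing over $j$ and using (6) completes the proof. □

Let $N_0=2(n+m(m+1))$. By (5),

$$N_0\le26m^2-16m+6. \tag{9}$$

We identify $R^{N_0}$ with the complex space that has one orthonormal basis vector $e_c$ for each color $c$. We write $c(\alpha)$ for the color of $\alpha$.

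**Construction 6.2.** *With the functions of Lemma 6.1 and $\lambda\ge1$, put*

$$F_\lambda=\sum_\alpha a_\alpha e^{i\lambda\varphi_\alpha}e_{c(\alpha)}.$$

*Then $F_\lambda$ maps $M$ to the unit sphere of $R^{N_0}$, and its pullback metric is*

$$\lambda^2g_\delta+g',\qquad\text{where }\ g_\delta=\sum_\alpha a_\alpha^2\,d\varphi_\alpha^2\ \text{ and }\ g'=\sum_\alpha da_\alpha^2.$$

*Along every unit-speed geodesic $\gamma$ of $g$,*

$$|(F_\lambda\circ\gamma)''|\le\lambda^2\sqrt{K_m+\delta}+C\lambda, \tag{10}$$

*where $C$ does not depend on $\lambda$ or $\gamma$.*

*Proof.* Near any point, each complex coordinate of $F_\lambda$ contains at most one term that is not identically zero. Hence the squared lengths of $F_\lambda$ and of its derivatives can be computed term by term. Along $\gamma$ we have

$$(ae^{i\lambda\varphi})'=(a'+i\lambda a\varphi')e^{i\lambda\varphi}$$

and

$$(ae^{i\lambda\varphi})''=\big(-\lambda^2a\varphi'^2+i\lambda(2a'\varphi'+a\varphi'')+a''\big)e^{i\lambda\varphi}.$$

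The first formula gives the metric. The second, together with (7) and the compactness of $M$, gives (10). □

As a consequence we obtain the bound conjectured by Gromov.

**Proposition 6.3.** *For every $\varepsilon>0$, the manifold $M$ embeds in the unit sphere of $R^{N_0}$ with curvature less than $\sqrt{K_m}+\varepsilon$.*

*Proof.* For $\delta<1$, the map $F_\lambda$ is an immersion by (7). By (1), (7), and (10),

$$\kappa(F_\lambda)\le\frac{\sqrt{K_m+\delta}+C/\lambda}{1-\delta}.$$

Take first $\delta$ small and then $\lambda$ large. Since $N_0-1\ge2m+1$, an arbitrarily $C^2$-small perturbation within the sphere turns $F_\lambda$ into an embedding. □

## 7. Isometric Embeddings

The metric $g$ in Section 6 was arbitrary, and Construction 6.2 reproduces it approximately, up to scale. We now remove the error.

A map is *free* if its first and second partial derivatives are linearly independent at every point. We use three facts due to Nash [18]; for the third see also Günther [12].

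(a) $M$ has a free map to $R^{m(m+5)/2}$.

(b) Every smooth metric on $M$ is induced by a map to $R^{m(3m+11)/2}$.

(c) Let $u$ be free, and let a family of smooth metrics converge in $C^\infty$ to the metric induced by $u$. Then these metrics are eventually induced by smooth maps that converge to $u$ in $C^2$.

**Proposition 7.1.** *For every $\varepsilon>0$ and all sufficiently small $r>0$, there is an isometric embedding $f$ of $(M,g)$ in the ball of radius $r$ in $R^{33m^2}$ with $r\kappa(f)<\sqrt{K_m}+\varepsilon$.*

*Proof.* Let $0<\sigma<1$ and $0<\delta<1/2$; they will be chosen at the end. In Construction 6.2 take

$$\lambda=\frac{\sqrt{1-2\delta}}{(1-\sigma)r},$$

and put $f_1=(1-\sigma)rF_\lambda$ and $f_2=r^2\iota$. The difference between $g$ and the metric induced by $(f_1,f_2)$ is

$$h_r=h-(1-\sigma)^2r^2g'-r^4\,|d\iota|^2,\qquad\text{where }\ h=g-(1-2\delta)g_\delta.$$

By (7) we have $0<h\le3\delta g$. Also $h_r\le h$, and $h_r\to h$ in $C^\infty$ as $r\to0$.

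By (a), choose a free map $u$, scaled so that $h-|du|^2$ is positive definite. By (b), this difference is induced by a map $u'$. Apply (c) to the metrics $h_r-|du'|^2$, and append $u'$ to the resulting maps. For small $r$ we obtain maps

$$y_r:M\to R^s,\qquad s=2m^2+8m,$$

that induce $h_r$ and are bounded in $C^2$ as $r\to0$.

To make these maps small, we wind each of their coordinates around a circle. With $\tau=\sigma r/(2\sqrt s)$, put

$$f_3=\big(\tau e^{iy_{r,l}/\tau}\big)_{l=1}^s.$$

Then $f_3$ also induces $h_r$, and $|f_3|=\sigma r/2$. Along a unit-speed geodesic of $g$,

$$|f_3''|\le\frac{|y_r'|^2}{\tau}+|y_r''|\le\frac{6\delta\sqrt s}{\sigma r}+O(1).$$

The map $f=(f_1,f_2,f_3)$ is isometric, and it is injective because $f_2$ is. For small $r$ we have $|f_2|\le\sigma r/2$, so $|f|\le r$. By (10),

$$\limsup_{r\to0}\ r\kappa(f)\le\frac{\sqrt{K_m+\delta}}{1-\sigma}+\frac{6\delta\sqrt s}{\sigma}.$$

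The right side is less than $\sqrt{K_m}+\varepsilon$ if we take first $\sigma$ and then $\delta$ small enough. By (9), the number of real coordinates is

$$N_0+2m+2s\le30m^2+2m+6\le33m^2.\qquad\square$$

## 8. Lower Bounds

We first show that the $\varepsilon$ in Proposition 6.3 cannot be dropped. We use the following theorem of Gromov and Lawson [11]: if a closed manifold carries a metric of non-positive sectional curvature, then every metric on it with $Sc\ge0$ is flat.

**Proposition 8.1.** *Let $M=\Sigma\times T^{m-2}$, where $\Sigma$ is a closed orientable surface of genus two. Every immersion of $M$ in a unit sphere has $\kappa>\sqrt{K_m}$.*

*Proof.* If $\kappa^2\le K_m$, then (2) and $|H|\ge m$ give $Sc\ge0$. The induced metric is therefore flat. This is impossible by Bieberbach's theorem, since $\pi_1(M)$ has no abelian subgroup of finite index. □

We turn to the dimension. Call a symmetric bilinear map $A:R^m\times R^m\to R^k$ *flat* if the tensor

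$$\Gamma(u,v,y,z)=\langle A(u,v),A(y,z)\rangle$$

is symmetric in all four arguments. By the Gauss equation, a second fundamental form is flat exactly when the Riemann tensor vanishes at the point.

**Lemma 8.2.** *Let $A$ be flat, with $|\operatorname{tr}A|\ge m$.*

(i) *If $|A(v,v)|^2\le K_m|v|^4$ for all $v$, then $k\ge m(m+1)/2$.*

(ii) *If $|A(v,v)|^2\le3|v|^4$ for all $v$, then $k\ge m^2/11000$.*

*Proof.* Regard $\Gamma$ as a positive semidefinite operator on symmetric matrices. Its rank is at most $k$. By flatness, its trace is $|A|^2=|\operatorname{tr}A|^2\ge m^2$.

Let $T$ be the symmetric tensor with $T(v,v,v,v)=3|v|^4$. As an operator, $T$ sends $X$ to $2X+(\operatorname{tr}X)\,\mathrm{Id}$, so it is positive definite. Its Hilbert–Schmidt norm satisfies $\|T\|^2=3m(m+2)\le6m^2$.

Let $c=K_m$ in case (i) and $c=3$ in case (ii), and put $P(v)=c|v|^4-|A(v,v)|^2\ge0$. For a standard Gaussian vector $\xi$,

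$$EP(\xi)=c\,m(m+2)-3|\operatorname{tr}A|^2\le c\,m(m+2)-3m^2.$$

In case (i) the right side is $0$, so $P=0$. Then $\Gamma=cT/3$, which has rank $m(m+1)/2$.

In case (ii) we get $\|P\|_1\le6m$, where the norms of $P$ refer to Gaussian measure. For polynomials of degree four, hypercontractivity gives $\|P\|_4\le9\|P\|_2$ [13, Theorem 5.10]. With Hölder's inequality $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$, this yields

$$\|P\|_2\le81\|P\|_1\le486m.$$

The part of degree four in the Hermite expansion of $P$ has norm $\sqrt{24}\,\|T-\Gamma\|$. Hence $\|\Gamma\|\le486m/\sqrt{24}+\sqrt6\,m\le102m$. Finally,

$$m^4\le(\operatorname{tr}\Gamma)^2\le k\|\Gamma\|^2\le102^2m^2k.\qquad\square$$

**Proposition 8.3.**

(i) *If $T^m$ is immersed in the unit sphere of $R^N$ with $\kappa\le\sqrt{K_m}$, then $N\ge m(m+3)/2$.*

(ii) *Let $r_i\to0$, let $f_i$ be isometric immersions of $(M,g)$ in the balls of radius $r_i$ in $R^N$, and put $L=\liminf r_i\kappa(f_i)$. Then $L\ge\sqrt{K_m}$. If $L=\sqrt{K_m}$, then $N\ge m(m+3)/2$. If $L\le\sqrt3$, then $N\ge m^2/11000$.*

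*Proof.* In (i), the induced metric is flat, as in the proof of Proposition 8.1. So Lemma 8.2(i) applies to $\mathrm{II}$ at any point, with $k=N-m$.

In (ii), choose for each $i$ a point where $|H|\ge m/r_i$. Since $Sc$ is bounded independently of $i$, inequality (2) gives $L\ge\sqrt{K_m}$.

Now suppose that $L$ is finite, and identify the tangent and normal spaces at these points isometrically with $R^m$ and $R^{N-m}$. A subsequence of the forms $r_i\mathrm{II}$ converges to a form $A$ with $|\operatorname{tr}A|\ge m$ and $|A(v,v)|\le L|v|^2$. This form is flat, because $r_i^2$ times the Riemann tensor of $g$ tends to zero. The remaining claims follow from Lemma 8.2. □

## 9. Summary of Results

We combine the preceding propositions.

**Theorem 9.1.** *Let $m\ge2$ and $K_m=3m/(m+2)$.*

(i) *For every $\varepsilon>0$, every closed $m$-manifold embeds in the unit sphere of $R^{26m^2}$ with curvature less than $\sqrt{K_m}+\varepsilon$. For some closed $m$-manifolds, curvature at most $\sqrt{K_m}$ is impossible in every unit sphere.*

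(ii) *The least $N$ for which $T^m$ immerses in the unit sphere of $R^N$ with curvature $\sqrt{K_m}$ lies between $m(m+3)/2$ and $20m^2$.*

(iii) *Let $(M,g)$ be a closed Riemannian $m$-manifold. Let $\kappa_N(r)$ be the infimum of the curvatures of its isometric embeddings in the ball of radius $r$ in $R^N$. If $N\ge33m^2$, then*

$$\lim_{r\to0}r\,\kappa_N(r)=\sqrt{K_m}.$$

*This fails for $N<m(m+3)/2$. For $N<m^2/11000$, the lower limit exceeds $\sqrt3$.*

*Proof.* Part (i) follows from Proposition 6.3, inequality (9), and Proposition 8.1. Part (ii) follows from Propositions 4.2 and 8.3(i). Part (iii) follows from Propositions 7.1 and 8.3(ii). □

For large $m$, the prime in Construction 3.2 can be taken to be $(1+o(1))m$. The dimension in (i) then improves to $(8+o(1))m^2$.

We have not proved that dimension of order $m^2$ is necessary in (i), where the induced metric may vary with $\varepsilon$. This would follow from the statement below, which Gromov suggests in [10, Section 2].

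**Conjecture 9.2.** *There is a constant $c>0$ such that every immersion of $T^m$ in the unit ball of $R^N$ with curvature at most $\sqrt3$ has $N\ge cm^2$.*

Lemma 8.2(ii), applied at a point where $|H|\ge m$, proves this for all immersions whose induced metric is flat. The general case remains open.
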